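\documentclass[number,sort&compress]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Nearly sharp Tur\'{a}n densities of $r$-graphs on $r+1$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Tur\'{a}n density of the $r$-graph $H_k^r$ with $r+1$ vertices and $k$ edges is at most $\frac{k-2}{r}$. For fixed $k$ and $r\to\infty$, the known lower bounds do not exceed $\frac{k}{2r}$. For growing $k\le r/2$, they fall short of the upper bound by at least order $\frac{\sqrt{k}}{r}$. We prove that the true gap is only $k^{o(1)}/r$ when $r$ is large compared with $k$: for every $\varepsilon>0$ there is $C$ such that $\pi(H_k^r)\ge\frac{k-k^{\varepsilon}}{r}$ whenever $k\ge C$ and $r\ge k^C$.
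\end{abstract}

\begin{keyword}
Tur\'{a}n-type problem \sep Tur\'{a}n density \sep switching lemma
\MSC[2010]{05C35, 05C65, 05D40}
\end{keyword}

\maketitle

\section{Introduction}

For an $r$-uniform hypergraph ($r$-graph) $H$, we write ${\rm ex}(n,H)$ for the maximum size of an $r$-graph on $n$ vertices with no copy of $H$. The limit $\pi(H)$ of ${\rm ex}(n,H)/\binom{n}{r}$ is the \emph{Tur\'{a}n density} of $H$.

Let $H_k^r$, where $3\le k\le r+1$, consist of $k$ edges on $r+1$ vertices. To forbid it is to ask that any $r+1$ vertices span at most $k-1$ edges. A double count going back to Sidorenko \cite{Sid82} and de Caen \cite{dC83} (see \cite[Corollary 3.9]{MT21}) gives
\begin{equation}\label{eq:upper}
  \pi(H_k^r) \:\le\: \frac{k-2}{r}\,.
\end{equation}
By passing to a link, one also gets $\pi(H_k^r)\ge\pi(H_k^{r+1})$ (see \cite{Sid24}).

Equality holds in \eqref{eq:upper} when $k=3$ and $r\in\{2,4\}$ (see \cite{GS17}). The question is how close \eqref{eq:upper} is to the truth for large $r$. Frankl and F\"{u}redi \cite{FF84} showed $\pi(H_3^r)\ge 2^{1-r}$. Sidorenko \cite{Sid24} obtained a lower bound of order $r^{-1-1/(k-2)}$ for every fixed $k$. For $k=3$, it was improved by Clemen \cite{Cle24}, and by Yang and Zhu \cite{YZ26}. For the opposite case $k=r+1$, see \cite{Pik25,GKPW26}.

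The best general results are due to Pikhurko, Yang and Zhu \cite{PYZ26}. For fixed $k$, they proved
\begin{equation}\label{eq:fixed}
  \liminf_{r\to\infty}\, r\,\pi(H_k^r) \:\ge\:
  \sup_{\lambda>0}\,\lambda e^{-\lambda}\sum_{j<h}\frac{\lambda^j}{j!}\,,
  \qquad h=\left\lfloor\frac{k-1}{2}\right\rfloor .
\end{equation}
This gives the order of magnitude (which, as they report, was found independently by Pickhardt), but the right hand side is at most $\frac{k-1}{2}$. They also derived from the construction of \cite{Sid24} that
\begin{equation}\label{eq:growing}
  r\,\pi(H_k^r) \:\ge\: k-2-4\left(\sqrt{s\ln(er/s)}+\ln(er/s)\right),
\end{equation}
where $s=\min\{k-2,r-k+2\}$.

The square root in \eqref{eq:growing} reflects a real obstacle. In a large $r$-graph of density $\pi$, the number of edges spanned by $r+1$ random vertices has variance at least $(1-o(1))(r+1)\pi(1-\pi)$; this is the Cauchy--Schwarz inequality for codegrees. So in a nearly extremal $r$-graph with $k\le r/2$, this number has standard deviation of order at least $\sqrt{k}$, and yet it never exceeds $k-1$. If its distribution is anywhere near normal, the mean must stay at distance of order $\sqrt{k}$ from $k$.

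We show that this obstacle can be avoided almost entirely. For every $\varepsilon>0$, there is $C$ such that
\begin{equation}\label{eq:main}
  \frac{k-k^{\varepsilon}}{r} \:\le\: \pi(H_k^r) \:\le\: \frac{k-2}{r}
  \qquad\text{for all } k\ge C,\;\; r\ge k^C
\end{equation}
(Theorem \ref{th:main}). In particular, the lower and upper limits of $r\,\pi(H_k^r)$ as $r\to\infty$ are both within $k^{o(1)}$ of $k$. In our $r$-graphs, almost every $(r+1)$-set spans nearly the maximum number of edges, and the variance is carried by rare sets that span far fewer. We do not find the exact limit for any fixed $k$, and we do not improve \eqref{eq:growing} when $r<k^C$.

As in \cite{GS80,FR85,Sid24}, the edges will form a level set of a function $F$ with values in an abelian group. Give each vertex $x$ of an $(r+1)$-set $X$ the label $F(X)-F(X-x)$. If no label is ever used $k$ times, every level set is $H_k^r$-free. The classical choice of $F$ is a sum of vertex weights, and then the multiplicities of labels are binomial. Our $F$ corrects itself. It estimates the shortage at each label and moves that many vertices there from a reservoir. The fluctuations are thereby transferred to a small set of auxiliary labels, where many of them are added together and mostly cancel. Then the process is repeated. The difficulty is that each correction disturbs the labels it is trying to measure. We control this with H\aa stad's switching lemma \cite{Has86}. Its use to bound sensitivity is familiar from circuit complexity \cite{Bop97}, and our estimates combine two devices from approximate counting: random minima \cite{Coh97} and powering \cite{Sto83}.

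In Section \ref{sec:smooth}, we develop the tools. In Section \ref{sec:round}, we describe one correction, and in Section \ref{sec:iter}, we iterate it. This gives a function that works for most sets of size polynomial in $k$. In Section \ref{sec:lift}, we remove the exceptions and pass to all large $r$.

\section{Smooth functions of a random set}\label{sec:smooth}

In Sections \ref{sec:smooth}--\ref{sec:iter}, $K$ is an integer tending to infinity, $L=\ln K$, and $p=K^{-C_0}$ for a constant $C_0\ge1$. We write $a\lesssim b$ for $a\le L^{O(1)}b$. An event holds \emph{w.o.p.} (with overwhelming probability) if its probability is $1-K^{-\omega(1)}$. We write
\[
  Z\preceq(a,\mu) \quad\text{if}\quad 0\le Z\lesssim a \;\text{ w.o.p.,\; and }\; \EE Z\lesssim\mu .
\]
Ground sets, groups and families of functions have size $K^{O(1)}$, and all bounds are uniform over a family. The quantities we count are also $K^{O(1)}$, so exceptional events do not affect expectations. We ignore rounding when we choose the size of a set of vertices.

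Let $X$ contain each vertex of a ground set $V$ independently with probability $p$. Our functions of $X$ are themselves random and are chosen independently of $X$. Probabilities refer to both sources of randomness. Adding or deleting a given vertex turns the law of $X$ into one with density at most $1/p$ with respect to it. Hence, whatever holds w.o.p.\ at $X$ also holds w.o.p.\ at all sets within a bounded distance of $X$.

For $x\in X$, put $D_x\phi=\phi(X)-\phi(X-x)$. If $\Lambda$ is a set-valued function, $\|D_x\Lambda\|$ is the size of the symmetric difference of $\Lambda(X)$ and $\Lambda(X-x)$. Sums over $x$ range over $X$.

We use Bernstein's inequality, often conditionally, in the following form. If $Z_i$ are independent, $0\le Z_i\lesssim a$ w.o.p., $a\ge1$, and $\mu=\sum\EE Z_i$, then w.o.p.
\begin{equation}\label{eq:bern}
  \Big|\sum Z_i-\mu\Big| \:\lesssim\: a+\sqrt{a\mu}\,.
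\end{equation}
In particular, $\sum Z_i\lesssim a+\mu$ and $\mu\lesssim a+\sum Z_i$.

For $0<\rho\le1$, form a \emph{$\rho$-cube} by declaring each vertex, independently, to be \emph{free} with probability $2\rho p$, \emph{present} with probability $(1-\rho)p$, and \emph{absent} otherwise. We can generate $X$ by taking the present vertices and a uniformly random subset of the free ones. A \emph{$q$-restriction} keeps each free vertex free with probability $q$ and fixes the others uniformly at random. It turns a $\rho$-cube into a $q\rho$-cube.

Let $w\ge1$. We call a function $\theta$ \emph{$w$-smooth} if, for some $\rho\gtrsim1/w$, there is a decision tree of depth $\lesssim1$ which queries free vertices of a $\rho$-cube and w.o.p.\ outputs $\theta(X)$. The tree may depend on the cube and on any randomness other than the position of $X$ in the cube. Decreasing $\rho$ preserves the existence of such a tree. A set-valued function $\Lambda$ has \emph{width} $w$ if it has $K^{O(1)}$ potential elements $\lambda$, and all the indicators $\one[\lambda\in\Lambda(X)]$ are $w$-smooth.

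We need the switching lemma (\cite{Has86}; see \cite[Section 4.5]{OD14}): if a Boolean function is an OR of any number of ANDs of at most $b$ literals each, and $q\le\frac{1}{10b}$, then after a $q$-restriction it has a decision tree of depth less than $j$ with probability at least $1-2^{-j}$.

\begin{lemma}\label{th:closure}
\begin{itemize}
\item[(i)] If $p|Q|\le w$, then $X\cap Q$ is $w$-smooth. If $\theta$ is $w$-smooth, then so is $X\mapsto\theta(X\setminus\{x\})$ for each $x\in V$.
\item[(ii)] A function that can be computed w.o.p.\ by $\lesssim1$ adaptive queries to a family of $w$-smooth functions is $w$-smooth.
\item[(iii)] An OR of any number of ANDs, each of at most $b$ members of a family of $w$-smooth Boolean functions, is $bw$-smooth.
\item[(iv)] If $\Lambda$ has width $w$, and $|\Lambda|\lesssim1$ w.o.p., then $\Lambda$ is $w$-smooth.
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof]
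In a $\frac1w$-cube, $Q$ has $\lesssim1$ free vertices w.o.p. Making $x$ absent has the same effect on the law of a cube as conditioning on an event of probability at least $\frac12$. This proves (i).

For (ii), note that w.o.p.\ the trees of all members of the family are correct at $X$, and compose these trees. For (iii), replace the members by their trees. We get an OR of ANDs of $\lesssim b$ literals, and we apply the switching lemma with $j=\lceil L^2\rceil$.

For (iv), order the potential elements. By (iii), the indicator that $\Lambda$ contains at least $j$ of the first $i$ of them is $w$-smooth for $j\lesssim1$. Binary search finds $\Lambda$ with $\lesssim1$ such queries.
\end{proof}

\begin{lemma}\label{th:flux}
\begin{itemize}
\item[(i)] If $\theta$ is $w$-smooth, then w.o.p.
\[
  \#\{x\in X:\theta(X-x)\ne\theta(X)\}
  +p\,\#\{y\notin X:\theta(X+y)\ne\theta(X)\} \:\lesssim\: w .
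\]
\item[(ii)] If $\Lambda$ has width $w$ and $|\Lambda|\preceq(a,\mu)$, where $a\ge1$ and $\mu\ge K^{-O(1)}$, then $\sum_x\|D_x\Lambda\|\preceq(aw,\mu w)$.
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof]
(i) Given $X$, vertices are free independently, with probability $\rho$ inside $X$ and $\rho p/(1-p)$ outside. W.o.p.\ the tree is correct at $X$ and at its neighbours in the cube. Then, on input $X$, it queries every free vertex whose flip changes $\theta$. So there are $\lesssim1$ such vertices, and \eqref{eq:bern} gives the claim.

(ii) For a potential element $\lambda$, let $d_\lambda$ count the $x\in X$ whose deletion changes its membership. By (i), $d_\lambda\lesssim w$ w.o.p. The expected number of $x\in X$ with $\lambda\in\Lambda(X-x)\setminus\Lambda(X)$ equals $\frac{p}{1-p}$ times the expected number of $y\notin X$ with $\lambda\in\Lambda(X)\setminus\Lambda(X+y)$. Hence (i) also gives $\EE d_\lambda\lesssim w\,\mathbf{P}[\lambda\in\Lambda]+K^{-\omega(1)}$, and so $\EE\sum d_\lambda\lesssim\mu w$.

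Now select each potential element independently with probability $1/a$. The selected part of $\Lambda$ has size $\lesssim1$ w.o.p., so it is $w$-smooth by Lemma \ref{th:closure}(iv). By (i), the sum of $d_\lambda$ over the selected $\lambda$ is $\lesssim w$ w.o.p. By \eqref{eq:bern}, the same holds for its conditional mean $\frac1a\sum d_\lambda$.
\end{proof}

\begin{lemma}\label{th:estimate}
Let $\Lambda$ have width $s$, and let $b$ be an integer with $L^2\le b\le K^{O(1)}$. Using fresh randomness, one can define integer-valued $bs$-smooth functions $Z^-$ and $Z^+$ such that w.o.p.
\[
  Z^-\le|\Lambda|\le Z^+ ,\qquad Z^+-Z^-\lesssim|\Lambda|/b ,\qquad
  |D_xZ^{\pm}|\lesssim\|D_x\Lambda\|+J_x^{\pm}.
\]
Here $J_x^{\pm}=\frac1b\,|\Lambda(X)\cup\Lambda(X-x)|\cdot\one[D_xZ^{\pm}\ne0]$. The mean of $J_x^{\pm}$ over the fresh randomness is at most $\|D_x\Lambda\|$.
\end{lemma}

\begin{proof}[\bf Proof]
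Assign independent standard exponential variables to all ordered $b$-tuples of potential elements, repetitions allowed. Let $T$ be their minimum over $\Lambda^b$, with $T=\infty$ if $\Lambda=\emptyset$. Put
\[
  Z^+=\big\lfloor(e^{L^2}/T)^{1/b}\big\rfloor,\qquad
  Z^-=\big\lceil(e^{-L^2}/T)^{1/b}\big\rceil,
\]
both truncated at the number of potential elements. The indicators $\one[Z^\pm\ge i]$ are $bs$-smooth by Lemma \ref{th:closure}(iii). By binary search, so are $Z^\pm$.

If $\Lambda\ne\emptyset$, then $T|\Lambda|^b$ is standard exponential, so w.o.p.\ it lies between $e^{-L^2}$ and $e^{L^2}$. This gives the first two bounds, and the third follows by applying them at $X$ and at $X-x$. Finally, with $\Lambda'=\Lambda(X-x)\ne\Lambda$, the deletion of $x$ changes $T$ with probability
\[
  1-\frac{|\Lambda^b\cap\Lambda'^{\,b}|}{|\Lambda^b\cup\Lambda'^{\,b}|}
  \:\le\: 1-\left(\frac{|\Lambda\cap\Lambda'|}{|\Lambda\cup\Lambda'|}\right)^{b}
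  \:\le\: \frac{b\,\|D_x\Lambda\|}{|\Lambda\cup\Lambda'|}\,. \qedhere
\]
\end{proof}

\section{Correction of a labeling}\label{sec:round}

A \emph{system} consists of a ground set $V$, a finite abelian group $\Gamma\times\FF_3^d$ with $d=O(1)$, and a random function
\[
  F(X)=\sum_\phi g_\phi\,\phi(X)
\]
with values in this group. The $g_\phi$ are group elements, and the $\phi$ are $\{0,1\}$-valued functions which we call \emph{switches}. Among them are the \emph{vertex switches} $\one[x\in X]$ for all $x\in V$. A vertex $x\in X$ \emph{toggles} $\phi$ if $D_x\phi\ne0$. Its \emph{signature} is the vector $\sigma_x=(D_x\phi)_\phi$, and its \emph{label} is $\ell_x=D_xF$. We put $\sigma_x=0$ if $x\notin X$. The \emph{load} $N_t$ is the number of $x\in X$ with $\ell_x=t$. The labels in $\Gamma\times\{0\}$ are \emph{main}, and the others are \emph{auxiliary}.

Adding $h$ to the coefficients of all vertex switches \emph{shifts} all labels by $h$. Each of our constructions tacitly ends with a shift by a uniformly random element of $\Gamma$. Therefore, bounds on expectations that concern one label need only be checked on average over its $\Gamma$-coordinate.

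The \emph{influence} of $x\in X$ is
\begin{align*}
  \iota(x) &= \#\{y\in X:\ \sigma_y(X-x)\ne\sigma_y(X)\}\\
           &= \#\{y\in X:\ \sigma_x(X-y)\ne\sigma_x(X)\}.
\end{align*}
The two counts agree, as for $y\ne x$ both conditions say that $D_xD_y\phi\ne0$ for some switch $\phi$.

A \emph{list} is a collection of sets $\Lambda_t(X)\subseteq X$, one for each label $t$. We require that membership of $x$ in $\Lambda_t$ is determined by $\sigma_x$ (once the system is chosen), and that w.o.p.\ each $x$ lies in $\lesssim1$ of the sets. Every list satisfies, w.o.p.,
\begin{equation}\label{eq:list}
  \sum_t\|D_x\Lambda_t\| \:\lesssim\: \iota(x).
\end{equation}

Fix a constant $\gamma>0$, and put $B=K^\gamma$. Let $\sqrt K\le w_0\le w\le K\le\beta$. A \emph{$(w_0,w,\beta)$-system} is a system with the following properties.
\begin{itemize}
\item[(a)] All signatures are $w$-smooth, and $\sum_{x:\,\ell_x=t}\iota(x)\preceq(w^2,B^4\beta)$ for every label $t$.
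\item[(b)] For main labels, $K-N_t\preceq(w,B\beta/w)$ and $\EE(K-N_t)^2\lesssim\beta$.
\item[(c)] For main labels, $N_t=\sum_f\pm|\Lambda_{f,t}|$, where $f$ runs over $O(1)$ lists, and the sign depends only on $f$. Each of these lists is of one of two kinds:
\begin{itemize}
\item[] \emph{thin}: $\Lambda_{f,t}$ has width $s_f\le w$, and $s_f|\Lambda_{f,t}|\preceq(w^2,\beta)$;
\item[] \emph{steady}: $|\Lambda_{f,t}|$ is $w$-smooth, and $\EE\sum_x\big|D_x|\Lambda_{f,t}|\big|\lesssim\beta$.
\end{itemize}
\item[(d)] For auxiliary labels, $N_t$ is a signed sum of the same form, in which $\Lambda_{f,t}$ has width $s_f\in[w_0,w]$, and $s_f|\Lambda_{f,t}|\preceq(s_f^2,B^4\beta)$.
\end{itemize}
By (a) and Lemma \ref{th:flux}(i), $\iota(x)\lesssim w$ w.o.p. In view of (b), our aim is to make $w$ close to $K$ while keeping $\beta$ close to $K$. We first estimate the shortages.

\begin{lemma}\label{th:demand}
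In a $(w_0,w,\beta)$-system, there are $w$-smooth integer-valued functions $\tau_t\ge0$, $t\in\Gamma$, such that
\begin{equation}\label{eq:demand}
  K-N_t-\tau_t\preceq(w,\beta/w),\qquad \EE\sum_x|D_x\tau_t|\lesssim\beta .
\end{equation}
Moreover, $\delta(x)=\sum_t|D_x\tau_t|$ satisfies $\delta(x)\lesssim w$ w.o.p., and for every label $u$,
\begin{equation}\label{eq:delta}
  \sum_{x:\,\ell_x=u}\delta(x)\preceq(w^2,\beta).
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
For each thin list $f$ and each main label $t$, apply Lemma \ref{th:estimate} to $\Lambda_{f,t}$ with $b=\lceil L^2w/s_f\rceil$, independently for different pairs $(f,t)$. In (c), replace $+|\Lambda_{f,t}|$ by $+Z^+$, and $-|\Lambda_{f,t}|$ by $-Z^-$. Leave the steady terms unchanged. The resulting function $\hat N_t$ is $w$-smooth, and $\hat N_t-N_t\preceq(w,\beta/w)$. Put $\tau_t=\max\{K-\hat N_t,0\}$. As $N_t\le K$ w.o.p., the first bound in \eqref{eq:demand} follows.

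By Lemma \ref{th:estimate}, w.o.p.
\[
  |D_x\tau_t| \:\lesssim\: \sum_{f\text{ steady}}\big|D_x|\Lambda_{f,t}|\big|
  +\sum_{f\text{ thin}}\big(\|D_x\Lambda_{f,t}\|+J_{f,t,x}\big).
\]
Given $X$ and the system, the terms $J_{f,t,x}$ are independent for different $(f,t)$ and have means at most $\|D_x\Lambda_{f,t}\|$. Thus (c) and Lemma \ref{th:flux}(ii) give the second bound in \eqref{eq:demand}. Averaging over the shifts of $u$ then gives the bound on the expectation in \eqref{eq:delta}.

W.o.p., $J_{f,t,x}\lesssim w$ by (c). Hence $\sum_xJ_{f,t,x}\lesssim w^2$, by Lemma \ref{th:flux}(i) applied to the estimate. Now \eqref{eq:list} and \eqref{eq:bern} show that w.o.p.\ $\delta(x)\lesssim\iota(x)+w\lesssim w$, and
\[
  \sum_{x:\,\ell_x=u}\delta(x) \:\lesssim\: w^2+\sum_{x:\,\ell_x=u}\iota(x) \:\lesssim\: w^2 . \qedhere
\]
\end{proof}

\begin{theorem}\label{th:round}
If there is a $(w_0,w,\beta)$-system with $w\le K/B^3$, then there is a $(w_0,Bw,\beta)$-system, with $d$ larger by $3$.
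\end{theorem}

\begin{proof}[\bf Proof]
Put $s=Bw$ and $\alpha=B\beta/w=B^2\beta/s$. Then $\alpha\ge B^4$. Let $m$ be the largest power of $3$ with $(m-1)\alpha\le s/B^2$, so that
\begin{equation}\label{eq:m}
  (m-1)\beta\le s^2,\qquad s/m\le 3B^4\beta/s .
\end{equation}

\emph{Construction.} Let $U$ be a vector space over $\FF_3$ of size $m$. The new group is $(\Gamma\times U)\times(\FF_3^d\times\FF_3^3)$. We regard the factors as subgroups, and let $e_1,e_2,e_3$ be a basis of the last one.

For each $\kappa\in U$, take an independent copy of the given system on its own ground set, and shift it by $\kappa$. We call these vertices \emph{old}, and we call their labels at this point \emph{former}. Let $\tau_{t,\kappa}$ be the functions that Lemma \ref{th:demand} provides for copy $\kappa$. By (b) and \eqref{eq:demand},
\begin{equation}\label{eq:tau}
  \tau_{t,\kappa}\preceq(w,\alpha),\qquad \EE\,\tau_{t,\kappa}^2\lesssim\beta .
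\end{equation}

For each $t\in\Gamma$, add a \emph{reservoir} $Q_t$ of $s/p$ new vertices, whose vertex switches have coefficient $t+e_1-e_2+e_3$. For all $\kappa\in U$ and $Y\subseteq Q_t$, choose independent uniform variables $\xi_{t,\kappa}(Y)\in[0,1]$. The function $\psi(\tau)=\max\{\tau-L^2\sqrt\tau,0\}$ is $1$-Lipschitz. Define
\[
  \phi_{t,\kappa}(X)=\one\big[\,\xi_{t,\kappa}(X\cap Q_t)<\psi(\tau_{t,\kappa}(X))/s\,\big],
  \qquad n_t=\sum_\kappa\phi_{t,\kappa}\,.
\]
Add the \emph{new switches} $\phi_{t,\kappa}$, $\one[n_t=0]$ and $\one[n_t=1]$, with coefficients $e_1-\kappa$, $e_2$ and $e_3$, respectively. These coefficients ensure two things.
\begin{itemize}
\item[(A)] If an old vertex has a main label, then this is its former label.
\item[(B)] A vertex $z\in X\cap Q_t$ has a main label exactly when $n_t(X)=0$ and $n_t(X-z)=1$. That label is $t+\kappa$, where $\phi_{t,\kappa}(X-z)=1$.
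\end{itemize}
Indeed, the label of a vertex in copy $\kappa$ changes by $a_1(e_1-\kappa)+a_2e_2+a_3e_3$ with $a_i\in\FF_3$, and it can be main only if all $a_i$ vanish. For (B), the coordinates $e_2$ and $e_3$ vanish exactly when $D_z\one[n_t=0]=1$ and $D_z\one[n_t=1]=-1$. The label is then
\[
  (t+e_1-e_2+e_3)-(e_1-\kappa)+e_2-e_3 \:=\: t+\kappa .
\]

\emph{Smoothness.} Each $\phi_{t,\kappa}$ is $s$-smooth. By \eqref{eq:tau} and \eqref{eq:bern}, $\sum_\kappa\tau_{t,\kappa}\lesssim s$ w.o.p., and hence $n_t\lesssim1$ w.o.p. By Lemma \ref{th:closure}(iv), $n_t$ is $s$-smooth. The bound on $n_t$, applied at $X$ and at $X-z$, also shows that a vertex $z\in Q_t$ toggles $\lesssim1$ switches.

Condition on $X$ and on the functions $\tau_{t,\kappa}$. A vertex $x$ of copy $\kappa$ toggles $\phi_{t,\kappa}$ with probability at most $|D_x\tau_{t,\kappa}|/s$, independently for different $t$. Since $\delta(x)\lesssim w$, it too toggles $\lesssim1$ new switches w.o.p. Lemma \ref{th:closure} now shows that all signatures are $s$-smooth. Consequently, every list has width $s$.

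\emph{Moved vertices.} Say that a vertex of $X$ is \emph{moved} if it lies in a reservoir or toggles a new switch. Let $\Out_v$ be the set of moved old vertices with former label $v$. Let $\In_v$ be the set of moved vertices with label $v$. These are lists, and the load at $v$ equals its former value plus $|\In_v|-|\Out_v|$.

The old vertices with former label $v$ lie in a single copy $\kappa$. For each $t$, count those among them that toggle $\phi_{t,\kappa}$. W.o.p.\ this count is $\lesssim w$, by Lemma \ref{th:flux}(i) applied to $\tau_{t,\kappa}$. Under the conditioning above, these counts are independent, and their total mean is at most $\frac1s$ times the sum in \eqref{eq:delta}. An old vertex that toggles none of the $\phi_{t,\kappa}$ is not moved. Therefore,
\begin{equation}\label{eq:out}
  |\Out_v|\preceq(s,\beta/s).
\end{equation}

The new switches do not alter the $\Gamma$-coordinate of a label. Consider the moved vertices with a given $\Gamma$-coordinate. They come from one reservoir and from $O(1)$ sets $\Out_v$ in each of $m$ independent copies. (Whether an old vertex is moved depends only on its copy, on $X\cap Q_t$ and on $\xi_{t,\kappa}$. We condition on the sets $X\cap Q_t$, which does not affect the law of $\Out_v$.) By \eqref{eq:bern}, \eqref{eq:m} and \eqref{eq:out}, their number is $\lesssim s$ w.o.p. Averaging over the $m$ values of the $U$-coordinate and using \eqref{eq:m} again, we get
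\begin{equation}\label{eq:in}
  |\In_v|\preceq(s,B^4\beta/s).
\end{equation}
Thus (d) holds after we add $\In$ and $\Out$ to the old lists.

To check (a), note that the vertices of $\In_v$ have influence $\lesssim s$ each. By \eqref{eq:in}, their total influence is $\preceq(s^2,B^4\beta)$. Let $x$ be an unmoved vertex with label $v$. If the deletion of $y$ changes the signature of $x$, then either it changes the old signature, or $x\in\Out_v(X-y)\setminus\Out_v(X)$. So the total influence of these vertices exceeds its former value by at most $\sum_y\|D_y\Out_v\|$. By Lemma \ref{th:flux}(ii) and \eqref{eq:out}, this sum is $\preceq(s^2,\beta)$. This proves (a).

\emph{Main labels.} Let $v=t+\kappa$ be a main label, and write $\tau=\tau_{t,\kappa}$, $\phi=\phi_{t,\kappa}$. Define three lists:
\begin{align*}
  O_v&=\{x\in\Out_v:\ \ell_x\ne v\},\\
  S_v&=\{z\in X\cap Q_t:\ D_z\phi=-1\},\qquad
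  T_v=\{z\in S_v:\ \ell_z\ne v\}.
\end{align*}
By (A) and (B),
\begin{equation}\label{eq:load}
  N_v \:=\: N_v^{\rm former}-|O_v|+|S_v|-|T_v| .
\end{equation}

Let $S'$ be the number of $z\in X\cap Q_t$ with $\phi(X-z)=1$, so that $|S_v|=S'(1-\phi(X))$. Given $X$ and $\tau\le s$, it is binomial with parameters $|X\cap Q_t|$ and $\psi(\tau)/s$. If $\tau\le L^4$, then $S'=0$. Otherwise, Chernoff bounds for $|X\cap Q_t|$ and $S'$ give $|S'-\psi(\tau)|\le2L\sqrt\tau$ w.o.p. In both cases, $0\le\tau-S'\lesssim\sqrt\tau$ w.o.p. Therefore, $R=\tau-|S_v|$ satisfies $0\le R\le\tau$ w.o.p., and by \eqref{eq:tau},
\[
  \EE R \:\lesssim\: \EE\sqrt\tau+\EE[\tau\phi]
  \:\lesssim\: \sqrt\alpha+\EE\tau^2/s \:\lesssim\: \beta/s .
\]
Here we used $\sqrt\alpha\le\alpha/B^2=\beta/s$.

Both $|S_v|$ and $R$ are determined by $\tau$ and $X\cap Q_t$, so they are $s$-smooth. Lemma \ref{th:flux}(ii), applied to the set $\{1,\ldots,R\}$, gives $\EE\sum_x|D_xR|\lesssim\beta$. Together with \eqref{eq:demand}, this shows that the list $S$ is steady.

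If $z\in T_v$, then by (B), some $\phi_{t,\kappa'}$ with $\kappa'\ne\kappa$ equals $1$ at $X$ or at $X-z$. Given $X\cap Q_t$ and everything that concerns copy $\kappa$, this has probability $\lesssim(m-1)\alpha/s\le B^{-2}$. Hence $|T_v|\preceq(s,\alpha/B^2)=(s,\beta/s)$. By this and \eqref{eq:out}, the lists $T$ and $O$ are thin. The old lists keep their kinds, so (c) holds.

Finally, by \eqref{eq:load},
\[
  K-N_v \:=\: (K-N_v^{\rm former}-\tau)+R+|O_v|+|T_v| .
\]
The first term is $\preceq(w,\beta/w)$, where $\beta/w=B\beta/s$. The other three are $\preceq(s,\beta/s)$. In particular, each has second moment $\lesssim\beta$. This proves (b).
\end{proof}

\section{Iterated construction}\label{sec:iter}

To get rid of the auxiliary labels, we merge those of many copies and turn them into main labels. The next lemma shows that this is compatible with the group structure.

\begin{lemma}\label{th:grid}
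Let $U$ be a vector space of size $n>1$ over $\FF_q$. Let $I=U^{q-1}$, with coordinates indexed by $\FF_q\setminus\{0\}$. Call an element of $I$ \emph{reserved} if it has a zero coordinate. For each unreserved $i\in I$, there is an injective linear map $A_i:\FF_q\to I$ such that $i+A_iu$ is reserved for all $u\ne0$. Each element of $I$ has at most $n-1$ representations $i+A_iu$ with $u\ne0$, and they use different $i$.
\end{lemma}

\begin{proof}[\bf Proof]
Put $A_iu=(-(u/v)\,i_v)_v$. Coordinate $v$ of $i+A_iu$ is $(1-u/v)\,i_v$, which vanishes only for $v=u$. So $i+A_iu$ determines $u$ and all $i_v$ with $v\ne u$.
\end{proof}

\begin{lemma}\label{th:pool}
If there is a $(w_0,w,\beta)$-system with $d\ge1$ and $w^2/w_0\le K/B$, then there is a $(w,w,B^4\beta)$-system with $d=0$.
\end{lemma}

\begin{proof}[\bf Proof]
Put $\beta'=B^4\beta$ and $q=3^d$, and identify $\FF_3^d$ with $\FF_q$. Apply Lemma \ref{th:grid}, where $n$ is the least power of $q$ exceeding $\max\{1,w^2/\beta'\}$. The fraction of reserved elements is at most $q/n\lesssim\beta'/w^2$.

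The new group is $\Gamma\times I$. For each unreserved $i$, take an independent copy of the given system. Apply the homomorphism $(t,u)\mapsto(t,A_iu)$ to its coefficients, and then shift it by $i$. Its label $(t,u)$ becomes $(t,i+A_iu)$, and signatures are unaffected. An unreserved label $(t,i)$ is just the main label $t$ of copy $i$, so it satisfies the required bounds.

A reserved label is the union of fewer than $n\lesssim1+w^2/\beta'$ auxiliary labels from different copies. Merge the corresponding sets of each list $f$ in (d). The merged set has width $s_f$. Its size is a sum of independent terms $\lesssim s_f$, and has mean $\lesssim w^2/s_f$. By \eqref{eq:bern}, w.o.p.\ this size is $\lesssim w^2/s_f$ and differs from its mean by $\lesssim w$. In the same way, the total influence at this label is $\lesssim w^2$ w.o.p.

The mean load $\mu$ of a reserved label is $\lesssim w^2/w_0\le K/B$, and also $w\le K/B$. Give this label $(K-\mu-L^cw)/p$ further vertices, on which only their own vertex switches depend. Those in $X$ form a list of width $1$, and their number fluctuates by $\lesssim\sqrt K\le w$. For a large constant $c$, we get $0\le K-N_t\lesssim w$ w.o.p.

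Thus, at a reserved label, the total influence, the products $s_f|\Lambda_{f,t}|$, the square $(K-N_t)^2$ and the product $w(K-N_t)$ are all $\lesssim w^2$ w.o.p. As reserved labels form a fraction $\lesssim\beta'/w^2$ of the group, they contribute $\lesssim\beta'$ to the average of each of these quantities. This proves (a)--(c), with all merged lists thin.
\end{proof}

Call a set $X\subseteq V$ \emph{overloaded} for $F$ if some load exceeds $K$.

\begin{theorem}\label{th:balanced}
Fix an integer $J\ge3$. For large $K$, there exist $p=K^{-O(1)}$, a set $V$, an abelian group $\Gamma$ of order $K^{O(1)}$, and a deterministic function $F:2^V\to\Gamma$ such that w.o.p.\ $X$ is not overloaded, $p^2|V|\le K^{-2}$, and
\[
  (K-K^{3/J})\,|\Gamma| \:\le\: p|V| \:\le\: K|\Gamma|+1 .
\]
\end{theorem}

\begin{proof}[\bf Proof]
Take $B=K^{1/(2J^2)}$. The trivial group and a ground set of $(K-L\sqrt K)/p$ vertices, with vertex switches only, form a $(\sqrt K,\sqrt K,K)$-system. Its only list is $X$, of width $1$.

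Given a $(w,w,\beta)$-system with $d=0$, apply Theorem \ref{th:round} $J$ times, and then Lemma \ref{th:pool}. This multiplies $w$ by $B^J=K^{1/(2J)}$ and $\beta$ by $B^4$. Do this $J-2$ times. The hypotheses are satisfied throughout, since $w\le K^{1-1/J}\le K/B^3$, and since $w^2/w_0\le K^{1-1/(2J)}$ in each use of Lemma \ref{th:pool}.

At the end, $d=0$, $w=K^{1-1/J}$ and $\beta=KB^{4J-8}$. By (b), w.o.p.\ no load exceeds $K$, and
\[
  \EE(K-N_t) \:\lesssim\: K^{1/J}B^{4J-7} \:\le\: K^{3/J}/B .
\]
As $p|V|=\sum_t\EE N_t$, the displayed bounds follow. The order of $\Gamma$ is at most a power of $K$ that depends only on $J$, so $p^2|V|\le K^{-2}$ if $C_0$ is large enough. It remains to fix an outcome of $F$ for which the probability of overload is at most its mean.
\end{proof}

\section{Lower bound on Tur\'{a}n density}\label{sec:lift}

In this section, $k$ is large. A \emph{configuration} is a finite subset of $[0,1]$, and its \emph{faces} are obtained by deleting one point. A \emph{scheme} $(M,\Gamma,c)$ consists of a number $M>0$, a finite abelian group $\Gamma$, and a colouring $c$ of some of the configurations by elements of $\Gamma$, such that no configuration has $k$ faces of the same colour. Our colourings depend only on the numbers of points in finitely many intervals. The \emph{rate} of the scheme is $M/|\Gamma|$.

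An uncoloured configuration is \emph{bad}. A configuration is \emph{risky} if it is bad, or can be made bad by adding or deleting one point. Probabilities refer to a Poisson process on $[0,1]$ with mean $M$. A scheme is \emph{reliable} if $M\ge k^{60}$, its rate is between $1$ and $k$, and
\[
  \mathbf{P}[\text{bad}]\le M^{-15},\qquad \mathbf{P}[\text{risky}]\le M^{-10}.
\]

If we cut $[0,1]$ into $m$ equal \emph{blocks}, a Poisson configuration $A$ with mean $mM$ becomes a tuple $(A_b)$ of independent configurations with mean $M$. To define the \emph{$m$th power} of a scheme, index the blocks by $\ZZ_m$. When no block is bad, give $A$ the colour
\[
  \Big(\sum_b c(A_b),\ \sum_b b\,|A_b|\Big)\in\Gamma\times\ZZ_m .
\]
Faces of the same colour arise by deletions from the same block, so this is a scheme. It has the same rate.

\begin{lemma}\label{th:start}
For fixed $J\ge3$, there is a reliable scheme with $M\le k^{O(1)}$ and rate at least $k-k^{3/J}-O(\ln k)$.
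\end{lemma}

\begin{proof}[\bf Proof]
Put $h=\lceil\ln k\rceil$, and apply Theorem \ref{th:balanced} with $K=k-2h-3$. Cut $[0,1]$ into equal cells indexed by $V$, and let $M=-|V|\ln(1-p)$. Then $p|V|\le M\le p|V|+1$. The set $\bar A\subseteq V$ of cells met by $A$ is distributed as $X$. Give $A$ the colour $F(\bar A)$ if $|A|-|\bar A|\le h$, and neither $\bar A$ nor any set $\bar A+y$ is overloaded.

Suppose that a configuration $Y$ has a coloured face. Then $\bar Y$ is not overloaded, and at most $2h+2$ points of $Y$ share their cell with another point. Deletions of the remaining points give each colour at most $K$ times. As $K+2h+2=k-1$, we have a scheme.

If $A$ is risky, then $|A|-|\bar A|\ge h$, or some set within distance $2$ of $\bar A$ is overloaded. Both events have probability $k^{-\omega(1)}$. For the first one, this follows from
\[
  \EE\,k^{|A|-|\bar A|} \:\le\: \big(1+O(kp^2)\big)^{|V|} \:=\: O(1).
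\]
Hence the $k^{60}$th power of this scheme is reliable.
\end{proof}

\begin{lemma}\label{th:amplify}
From a reliable scheme with mean $M$, one can obtain a reliable scheme with mean $M'$, where $kM\le M'\le M^{1.1}$, and whose rate is smaller by a factor of at least $1-6M^{-1/30}$, provided that the old rate is at least $2$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $n$ be the power of $3$ with $M^{1/30}/3<n\le M^{1/30}$. Apply Lemma \ref{th:grid} with $q=3$. Use $\nu=n(n-1)^2$ blocks $b=(\kappa,i)$, where $\kappa\in\ZZ_n$, and $i\in I$ is unreserved. Put $M'=\nu M$, and take the group $(\Gamma\times\ZZ_n)\times I$. Then $k\le\nu\le M^{0.1}$, and the rate is multiplied by $(1-1/n)^2\ge1-6M^{-1/30}$.

Cut each block into equal cells indexed by $\Gamma\times\ZZ_n$. Let $c_0(Y)$ be the sum of the indices of the cells of the points of $Y$. For a configuration $Y$ in block $b=(\kappa,i)$, define
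\[
  \Psi_b(Y)=
  \begin{cases}
    \big((c(Y),\,\kappa|Y|),\ i|Y|\big) & \text{if $Y$ is not bad},\\
    \big(c_0(Y),\ i|Y|+A_i((-1)^{|Y|})\big) & \text{if $Y$ is bad}.
  \end{cases}
\]
Give a configuration $Y=(Y_b)$ the colour $\sum_b\Psi_b(Y_b)$, except in two cases, when it is left uncoloured:
\begin{itemize}
\item[(1)] some block is bad, and another block is risky;
\item[(2)] some cell contains at least $k-1$ points.
\end{itemize}

We check that this is a scheme. Fix $Y$, and consider only those points $x$ for which $Y-x$ is coloured. Give $x\in Y_b$ the label $\Psi_b(Y_b)-\Psi_b(Y_b-x)$. Two faces have the same colour exactly when these labels agree. Call $x$ \emph{exceptional} if $Y_b$ or $Y_b-x$ is bad. The $I$-coordinate of the label is $i+A_iu$, where $u\ne0$ exactly for the exceptional points. The labels of the other points determine their blocks, and differ from all exceptional labels.

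All exceptional points lie in one block. Indeed, let $x\in Y_b$ and $y\in Y_{b'}$ be exceptional, with $b\ne b'$. Then $Y_b$, $Y_b-x$, $Y_{b'}$ and $Y_{b'}-y$ are all risky. Since (1) fails for $Y-x$ and for $Y-y$, none of the four is bad, a contradiction.

So points with a common label lie in one block $b$. As $A_i$ is injective, their faces $Y_b-x$ are either all bad or all coloured by $c$. In the first case, the points lie in one cell, and there are at most $k-1$ of them by (2). In the second case, the faces have the same colour under $c$, and again there are at most $k-1$ of them.

It remains to bound the probabilities. A cell has mean at most $k/n$, and $n>k^2/3$. So some cell contains $k-2$ or more points with probability at most $\nu|\Gamma|n\cdot e^kn^{-(k-2)}\le M^{-30}$. Hence the new probability of being bad is at most
\[
  \nu^2M^{-25}+M^{-30} \:\le\: (M')^{-15}.
\]
Suppose that (1) holds after adding or deleting at most one point of $Y$. If the bad block is unchanged, then $Y$ has a bad block. Otherwise, $Y$ has two risky blocks. Hence the new probability of being risky is at most
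\[
  \nu M^{-15}+\nu^2M^{-20}+M^{-30} \:\le\: (M')^{-10}. \qedhere
\]
\end{proof}

\begin{theorem}\label{th:main}
For every $\varepsilon>0$, there is $C$ such that
\[
  \pi(H_k^r) \:\ge\: \frac{k-k^{\varepsilon}}{r}
  \qquad\text{for all } k\ge C,\;\; r\ge k^C .
\]
\end{theorem}

\begin{proof}[\bf Proof]
We may assume that $\varepsilon<1$. Fix $J>3/\varepsilon$. Start with the scheme of Lemma \ref{th:start}, and apply Lemma \ref{th:amplify} repeatedly. We get reliable schemes with means $M_0<M_1<\cdots$, where $M_0\le k^{O(1)}$ and $M_{j+1}\le M_j^{1.1}$. Since $M_j\ge k^{60+j}$, we have $\sum_j6M_j^{-1/30}\le1/k$. So all these schemes have rate at least $k-k^{3/J}-O(\ln k)$.

Let $r\ge M_0^2$. Choose one of the schemes $(M,\Gamma,c)$ with $M^2\le r<M^{2.2}$, and take its $m$th power, where $m=\lceil r/M\rceil$. A Poisson configuration with mean $mM$ is uncoloured with probability at most $mM^{-15}\le M^{-13}$. It has exactly $r'=\lfloor mM\rfloor\ge r$ points with probability at least $M^{-2}$. Therefore, $r'$ independent uniform points are uncoloured with probability at most $M^{-11}\le1/r$. Some colour is thus taken with probability at least $(1-1/r)/(m|\Gamma|)$.

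Sample any number of independent uniform points of $[0,1]$, and let the edges be the $r'$-subsets of that colour. This $r'$-graph is $H_k^{r'}$-free, and its expected density is the above probability. As $mM\le r+\sqrt r$, we get
\[
  \pi(H_k^r) \:\ge\: \pi(H_k^{r'})
  \:\ge\: \frac{M}{|\Gamma|}\cdot\frac{1-1/r}{r+\sqrt r}
  \:\ge\: \frac{k-k^{3/J}-O(\ln k)}{r}
  \:\ge\: \frac{k-k^{\varepsilon}}{r}\,. \qedhere
\]
\end{proof}

Together with \eqref{eq:upper}, this gives

\begin{corollary}
As $k\to\infty$,
\[
  k-k^{o(1)} \:\le\: \liminf_{r\to\infty}\, r\,\pi(H_k^r)
  \:\le\: \limsup_{r\to\infty}\, r\,\pi(H_k^r) \:\le\: k-2 .
\]
\end{corollary}

\end{document}
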